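\documentclass[onecolumn,prl]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Eigenfunction entropy and spectral compressibility at the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For the Anderson model with uniformly distributed site energies we prove that the mean eigenfunction entropy at a fixed energy equals a logarithmic integral of the two-level correlations, up to an error bounded independently of the system size. The result holds in any dimension $d$ for $|E|<W/2-2d$, a region which contains the numerically located band-center transitions in $d=3,4,5$. It yields the relation $\chi+D_1/d=1$ conjectured by Bogomolny and Giraud, with the compressibility $\chi$ averaged over energy scales.
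\end{abstract}

\maketitle

\textit{Introduction.} -- At the metal-insulator transition of a disordered system, eigenfunctions are multifractal and level statistics are intermediate between Poisson and Wigner-Dyson (see \cite{evers} for a review). The standard setting is the Anderson model on a $d$-dimensional cube of $N$ sites, with free or periodic boundary conditions,
\begin{equation}
H_{jk}=T_{jk}+V_j\delta_{jk}.
\label{model}
\end{equation}
The potentials $V_j$ are independent and uniform on $[-W/2,W/2]$. The Hermitian matrix $T$ connects nearest neighbors, and $|T_{jk}|\le1$. Its bond variables may be deterministic, or random and independent of each other and of $V$. Anisotropy, magnetic fields and random phases are thus allowed.

Denote by $\lambda(\alpha)$ and $\Psi_j(\alpha)$ the eigenvalues and normalized eigenfunctions, by $\E$ the disorder average, and by $\rho=\rho(E)$ the mean density of states per site. The average over eigenstates of energy exactly $E$ is
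\begin{equation}
\langle Y\rangle_E=\frac{1}{N\rho}\,\E\sum_\alpha\delta(E-\lambda(\alpha))\,Y .
\label{palm}
\end{equation}
The information dimension $D_1$ describes the growth of the entropy,
\begin{equation}
S(E)=\Big\langle-\sum_j|\Psi_j|^2\ln|\Psi_j|^2\Big\rangle_E\underset{N\to\infty}{\sim}\frac{D_1}{d}\ln N .
\label{entropy}
\end{equation}
Let $n(I)$ be the number of eigenvalues in an interval $I$, and $I_r=[E-r,E+r]$. The compressibility at scale $r$ is the excess number of levels in $I_r$ when one level sits at its center,
\begin{equation}
\chi(E,r)=\langle n(I_r)\rangle_E-\E\,n(I_r).
\label{chi}
\end{equation}
For a stationary unfolded spectrum with two-point function $R_2$ and number variance $\Sigma^{(2)}$, this is the usual expression $1+\int_{-L}^{L}(R_2-1)=\dd\Sigma^{(2)}/\dd L$, with $L=N\rho r$. At criticality it is expected to have a plateau $\chi$ for $1\ll L\ll N$.

Chalker, Kravtsov and Lerner \cite{chalker} related $\chi$ to the correlation dimension $D_2$, but their formula was found to require weak multifractality \cite{mirlin}. From perturbation series and numerics for three long-range ensembles, Bogomolny and Giraud \cite{bg} conjectured that
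\begin{equation}
\chi+D_1/d=1,
\label{conj}
\end{equation}
and noted that data for the three-dimensional model \eqref{model} were compatible with it. Jiricek \textit{et al.} \cite{jiricek} have since confirmed \eqref{conj} numerically for this model in $d=3,4,5$, with and without time-reversal symmetry. We know of no published derivation.

In this Letter we prove a finite-size form of \eqref{conj} for the model \eqref{model}, under the single assumption
\begin{equation}
|E|+2d\le b\,W/2,\qquad b<1 .
\label{range}
\end{equation}
At the band center this means $W>4d$. The reported critical disorders in $d=3,4,5$ are $W_c=16.54$, $34.6$, $57.3$ for real hopping and $18.83$, $37.5$, $61.3$ for random phases \cite{slevin,jiricek}. All of them satisfy \eqref{range}.

From now on the unit of energy is $W/2$. Then $V_j\in[-1,1]$, and $K=T-E$ obeys $\sum_k|K_{jk}|\le b$. The positive constants $C$, $c$, and those implied by $\mathcal O$, depend only on $d$ and $b$ unless stated otherwise. With $G(z)=(H-z)^{-1}$, define the entropy at energy resolution $\eta$ by
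\begin{equation}
S_\eta(E)=\Big\langle-\sum_j|\Psi_j|^2\ln\big(\eta\,|G_{jj}(E+\ii\eta)|\big)\Big\rangle_E .
\label{Seta}
\end{equation}
The argument of the logarithm lies between $|\Psi_j|^2$ and $1$, and tends to $|\Psi_j|^2$ as $\eta\to0$. By dominated convergence $S_\eta\to S_0=S$. Our result is that for all $N$, all $r>0$ and all $0\le\eta\le1$,
\begin{equation}
|\chi(E,r)|\le C,\qquad
S_\eta(E)=\int_{\max(\eta,1/N)}^{1}\big[1-\chi(E,r)\big]\frac{\dd r}{r}+\mathcal O(1).
\label{main}
\end{equation}
In particular, at $\eta=0$,
\begin{equation}
\chi_N+\frac{S(E)}{\ln N}=1+\mathcal O\Big(\frac1{\ln N}\Big),\qquad
\chi_N=\frac1{\ln N}\int_{1/N}^1\chi(E,r)\frac{\dd r}{r}.
\label{main2}
\end{equation}
Thus $D_1$ exists if and only if $\chi=\lim\chi_N$ exists, and then \eqref{conj} holds. If $\chi(E,r)$ tends to a constant in the plateau regime $Nr\to\infty$, $r\to0$, then by its boundedness $\chi_N$ tends to the same constant.

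No average over $E$ is taken in \eqref{main}. This is essential, because at an Anderson transition any fixed energy window is expected to consist mostly of non-critical states. We first reduce \eqref{main} to two estimates on a single-site quantity, and then prove them.
%=============================================

\textit{Sum rule.} -- Since $\partial\lambda/\partial V_j=|\Psi_j|^2$, the delta functions in \eqref{palm} define, for every $E$, a measure on the hypersurface of potentials for which $E$ is a simple eigenvalue. Let $H^{(j)}$ be $H$ with site $j$ deleted, and $t_j$ the column of hoppings to that site. Then
\begin{equation}
\det(H-E)=(V_j-\sigma_j)\det(H^{(j)}-E),\qquad \sigma_j=E+t_j^\dagger(H^{(j)}-E)^{-1}t_j .
\end{equation}
The part of the hypersurface where $\Psi_j\ne0$ is the graph $V_j=\sigma_j$. Integration over $V_j$, as in Wegner's argument \cite{wegner}, gives
\begin{equation}
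N\rho\,\big\langle|\Psi_j|^2\,Y\big\rangle_E=\E\big[p_j\,Y|_{V_j=\sigma_j}\big],\qquad p_j=\tfrac12\,\mathbf 1(|\sigma_j|<1).
\label{graph}
\end{equation}
Hence $N\rho=\sum_j\E\,p_j$ and $\E\,n(I)\le N|I|/2$.

Let $B_R(j)$ be the ball of radius $R$ around $j$ in the graph distance. Let $\E_R$ be the average over the potentials in this ball and the bonds touching it, with $\E_{-1}$ the identity. The two estimates proved below are
\begin{equation}
\E\,p_j\ge c
\label{lower}
\end{equation}
and, almost surely,
\begin{equation}
|\E_R\,p_j-\E\,p_j|\le C\ee^{-cR}.
\label{mixing}
\end{equation}
We also use the Aizenman-Molchanov bound \cite{am}: the average of $|G_{kl}(z)|^{1/2}$ over $V_k$ and $V_l$ alone is at most an absolute constant, for any $z$ and any Hermitian choice of the other matrix elements.

Put $z=E+\ii\eta$ with $0<\eta\le1$. Let $Y$ stand either for $n(I)$, with $I$ any interval, or for $F=\ln|\det(H-z)|$. Write $Y^\Gamma$ for the same quantity after deletion of a set of sites $\Gamma$. Deleting one site $k$ changes $n(I)$ by at most $1$, by interlacing, and changes $F$ by $\ln|G_{kk}|$. The Aizenman-Molchanov bound and the formula $1/G_{kk}=V_k-z-t_k^\dagger(H^{(k)}-z)^{-1}t_k$ give $\E|G_{kk}|^{\pm1/2}\le C$, so $\E\ln^2|G_{kk}|\le C$. Deleting sites one by one, we get in both cases
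\begin{equation}
\big(\E|Y-Y^\Gamma|^2\big)^{1/2}\le C|\Gamma| .
\label{delete}
\end{equation}
The difference $\E_{R-1}p_j-\E_Rp_j$ is orthogonal to $Y^{B_R(j)}$. Therefore
\begin{equation}
\mathrm{Cov}\big(p_j,Y^{(j)}\big)=\sum_{R\ge0}\E\Big[(\E_{R-1}p_j-\E_Rp_j)\big(Y^{(j)}-Y^{B_R(j)}\big)\Big]=\mathcal O(1),
\end{equation}
by \eqref{mixing} and \eqref{delete}. As $Y^{(j)}$ does not depend on $V_j$, Eqs.~\eqref{graph}, \eqref{lower} and \eqref{delete} now yield
\begin{equation}
\Big\langle\sum_j|\Psi_j|^2\,Y^{(j)}\Big\rangle_E=\frac1{N\rho}\sum_j\E\big[p_jY^{(j)}\big]=\E\,Y+\mathcal O(1).
\label{cavity}
\end{equation}

For $Y=n(I)$ this gives
\begin{equation}
|\langle n(I)\rangle_E-\E\,n(I)|\le C,
\label{bounded}
\end{equation}
which contains the first statement in \eqref{main}. Also $0\le\langle n(I_r)-1\rangle_E\le(N\rho)^{-1}\sum_j\E[p_jn^{(j)}(I_r)]\le CNr$, so that
\begin{equation}
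|1-\chi(E,r)|\le C\min(1,Nr).
\label{small}
\end{equation}

For $Y=F$ we compute $\langle F\rangle_E-\E F$ in two ways. Cramer's rule gives $F=F^{(j)}-\ln|G_{jj}|$, which for $\eta\to0$ is the eigenvector-eigenvalue identity \cite{denton}. Multiplying by $|\Psi_j|^2$, summing over $j$ and using \eqref{cavity}, we find
\begin{equation}
\langle F\rangle_E-\E F=S_\eta+\ln\eta+\mathcal O(1).
\end{equation}
On the other hand $\|H-E\|<2$, so $F=N\ln|2-\ii\eta|-\int_0^2n(I_r)\,r\,\dd r/(r^2+\eta^2)$. Hence $\langle F\rangle_E-\E F=-\int_0^2\chi(E,r)\,r\,\dd r/(r^2+\eta^2)$. Comparison gives
\begin{equation}
S_\eta=\int_0^2\big[1-\chi(E,r)\big]\frac{r\,\dd r}{r^2+\eta^2}+\mathcal O(1).
\end{equation}
By \eqref{small}, the ranges $r<\max(\eta,1/N)$ and $r>1$ contribute $\mathcal O(1)$. On the remaining range the kernel differs from $1/r$ by at most $\eta^2/r^3$, which also contributes $\mathcal O(1)$. This proves \eqref{main} for $\eta>0$, and the case $\eta=0$ follows in the limit.
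%=============================================

\textit{Number variance.} -- The result can be restated with the quantity used in \cite{bg}. Let $J$ be an interval of energies obeying \eqref{range}, with $|J|\ge2/N$, and let a bar denote the average over $E\in J$ with weight $\rho(E)$. The ratio $\Sigma^{(2)}(L)/L$ in this window is
\begin{equation}
v(r)=\frac{\int\mathrm{Var}\,n([x,x+r])\,\dd x}{\int\E\,n([x,x+r])\,\dd x},\qquad r\le|J|/2,
\end{equation}
where the integrals run over $[x,x+r]\subset J$. One has $\mathrm{Var}\,n(I)=\int_IN\rho\,[\langle n(I)\rangle_E-\E\,n(I)]\,\dd E$. The positions $x$ for which $[x,x+r]$ contains both $E$ and $E'$ have measure $(r-|E-E'|)_+=\int_0^r\mathbf 1(E'\in I_s)\,\dd s$. Bounding by \eqref{bounded} the contribution of energies within $r$ of the ends of $J$, we obtain $v(r)=r^{-1}\int_0^r\bar\chi(s)\,\dd s+\mathcal O(r/|J|)$. An integration by parts and \eqref{main} then give
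\begin{equation}
\bar S-\bar S_\eta=\int_{1/N}^{\eta}\big[1-v(r)\big]\frac{\dd r}{r}+\mathcal O(1),\qquad \frac1N\le\eta\le\frac{|J|}{2}.
\label{variance}
\end{equation}
The error is uniform in $J$, so the window may shrink to the mobility edge as $N$ grows.
%=============================================

\textit{Density of states.} -- Lower bounds of the type \eqref{lower} go back to \cite{wegner,hislop}. We need one at every energy in finite volume. Put $b'=(1+b)/2$ and condition on the event that $V_k\ge b'$ for all $k\in B_m(j)\setminus\{j\}$. Let $M$ be the restriction of $K+V$ to these sites. Then $M>0$, and Schur's formula gives
\begin{equation}
\sigma_j=\sigma^0+\xi^\dagger(H^{(j)}-E)^{-1}\xi,\qquad\sigma^0=E+t_j^\dagger M^{-1}t_j,
\end{equation}
where $\xi$ is the restriction of $KM^{-1}t_j$ to the sites at distance $m+1$ from $j$.

For $V_j=b'$ the restriction of $K+V$ to the whole ball is positive, so $-b\le E\le\sigma^0<b'$. The Neumann series for $M^{-1}$ shows that the entries of $\xi$ are at most $C(b/b')^m$. By the Aizenman-Molchanov bound, the mean of $|\sigma_j-\sigma^0|^{1/2}$ over the potentials outside the ball is at most $Cm^{2d}(b/b')^m$. For a large fixed $m$ we thus have $|\sigma_j|<1$ with conditional probability at least $1/2$. The conditioning event has probability at least $[(1-b')/2]^{(2m+1)^d}$, and \eqref{lower} follows.
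%=============================================

\textit{Commutator inequality.} -- It remains to prove \eqref{mixing}. At large disorder, averaged Green functions are usually controlled by a random-walk expansion with deformed contours \cite{cfs,kkn}. That expansion does not apply here, because the exterior of the ball is not averaged and may be resonant at the real energy $E$. We use instead a positive commutator \cite{mourre} in the space of functions of the potential. This is the augmented space of Ref.~\cite{mookerjee}; see \cite{duerinckx} for another use of commutators in it.

For a set of sites $\Gamma$, let $\mathcal F_\Gamma$ be the space of square-integrable functions of $(V_j)_{j\in\Gamma}$ with the uniform probability measure. Let $\Omega$ be the constant function $1$, and $\Pi_j$ the projection which averages over $V_j$. The $V_j$ act by multiplication.

We claim that for every $\varepsilon>0$ there are $a$ and $C_\varepsilon$, depending only on $\varepsilon,d,b$, with the following property. For each site $n$ and each choice of the bonds in $\Gamma=B_a(n)$, there is a Hermitian operator $A_n$ on $\mathcal F_\Gamma$ with $A_n\Omega=0$ and $\|A_n\|\le C_\varepsilon$, such that
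\begin{equation}
\|\Pi_n\varphi_n\|^2\le\sum_{j\in\Gamma}\big\langle\varphi_j,\ii[V_j,A_n]\varphi_j\big\rangle
+\frac{\varepsilon}{(2a+1)^d}\sum_{j\in\Gamma}\|\varphi_j\|^2
+C_\varepsilon\!\!\sum_{j\in B_{a-1}(n)}\!\!\big\|((K+V)\varphi)_j\big\|^2
\label{key}
\end{equation}
for all families $\varphi_j\in\mathcal F_\Gamma$, $j\in\Gamma$. The proof has four steps.

(i) \emph{Duality.} On $\bigoplus_{j\in\Gamma}\mathcal F_\Gamma$, let $P$ and $\mathcal R$ be the positive operators whose quadratic forms are the left-hand side and the last sum in \eqref{key}. Put $\mathcal D(A)=\bigoplus_j\ii[V_j,A]$ and $\varepsilon'=\varepsilon/[2(2a+1)^d]$. Call a bounded Hermitian $A$ admissible if $A\Omega=0$, that is $A=QAQ$ with $Q=1-|\Omega\rangle\langle\Omega|$.

It suffices to find, for each $K$, an admissible $A$ and $C'\ge0$ with
\begin{equation}
\mathcal D(A)+C'\mathcal R+\varepsilon'-P\ge0 .
\label{cone}
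\end{equation}
Indeed, the same $A$ and $C'$ then give \eqref{key} for all nearby $K$. There are finitely many possible graphs $\Gamma$, and $K$ ranges over a compact set, so the constants can be made uniform.

Suppose that \eqref{cone} has no solution. The operators on its left form a convex set which misses the interior of the positive cone. The Hahn-Banach theorem gives a positive linear functional $\omega$, with $\omega(1)=1$, which is non-positive on this set. Hence
\begin{equation}
\omega(\mathcal D(A))=0\ \text{ for admissible }A,\qquad\omega(\mathcal R)=0,\qquad\omega(P)\ge\varepsilon'.
\label{dual}
\end{equation}
We show that the first two conditions make $\omega(P)$ exponentially small in $a$.

(ii) \emph{Reduction to a density matrix.} Any such functional is a sum $\omega=\Tr(\varrho\,\cdot)+\omega_s$, where $\varrho\ge0$, $\Tr\varrho\le1$, and $\omega_s$ is positive and vanishes on compact operators \cite{takesaki}. By positivity $\Tr\varrho\mathcal R=0$. For admissible $A$ of finite rank $\mathcal D(A)$ is compact, so $\Tr\varrho\mathcal D(A)=0$. This extends to all admissible $A$ by bounded strong approximation.

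It follows that $\omega_s(\mathcal D(QAQ))=0$ for every bounded Hermitian $A$. Since $A-QAQ$ has finite rank, $\omega_s(\mathcal D(A))=0$ as well. Take for $A$ the finite Hilbert transform in the variable $V_n$,
\begin{equation}
(\mathcal Tf)(v)=-\ii\ \mathrm{p.v.}\!\int_{-1}^1\frac{f(v')}{v-v'}\frac{\dd v'}{2}.
\end{equation}
It is Hermitian, $\|\mathcal T\|\le\pi/2$, and $\ii[V_n,\mathcal T]=\Pi_n$. Thus $\mathcal D(\mathcal T)=P$, and $\omega(P)=\Tr\varrho P$.

(iii) \emph{Analytic continuation.} Write $\varrho=\sum_m|\varphi^m\rangle\langle\varphi^m|$, and let $\Phi_j(V)$ be the square-summable sequence $(\varphi^m_j(V))_m$. The mean of $\|\Phi\|^2=\sum_j\|\Phi_j\|^2$ is at most $1$. Since $\Tr\varrho\mathcal R=0$, almost everywhere
\begin{equation}
V_j\Phi_j(V)+\sum_kK_{jk}\Phi_k(V)=0,\qquad j\in B_{a-1}(n).
\label{schr}
\end{equation}
The anti-Hermitian trace-class operator $Z=\sum_j[V_j,\varrho_{jj}]$ on $\mathcal F_\Gamma$ obeys $\Tr AZ=0$ for all admissible $A$. So $QZQ=0$, and $Z=|u\rangle\langle\Omega|-|\Omega\rangle\langle u|$ for some $u\in\mathcal F_\Gamma$. In terms of kernels,
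\begin{equation}
\sum_j(V_j-V_j')\,\langle\Phi_j(V'),\Phi_j(V)\rangle=u(V)-\overline{u(V')}.
\label{pick}
\end{equation}
Identities of this form occur in the theory of operator monotone functions of several variables \cite{agler}; we need only the one-variable theory.

Equation \eqref{pick} says that two measurable Hilbert-space-valued functions, one of $V$ and one of $V'$, are orthogonal for almost all pairs. Their essential ranges are then orthogonal. Hence \eqref{pick} holds for all $V,V'$ in one set of full measure, and $V=V'$ shows that $u$ is real there.

Write $V_j=\tanh y_j$ and consider the curve $V_j(t)=\tanh(y_j+t)$. Set $U(t)=u(V(t))$ and $\Xi_j(t)=\Phi_j(V(t))/\cosh(y_j+t)$. For almost every $V$, the vector $\Xi=(\Xi_j)$ is locally square integrable in $t$. As $\tanh x-\tanh x'=\sinh(x-x')/(\cosh x\cosh x')$, Eq.~\eqref{pick} becomes
\begin{equation}
\langle\Xi(t'),\Xi(t)\rangle=\frac{U(t)-U(t')}{\sinh(t-t')}=2\ee^{t+t'}\,\frac{U(t)-U(t')}{\ee^{2t}-\ee^{2t'}}
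\label{gram}
\end{equation}
for $t\ne t'$ outside a null set.

Loewner's theorem \cite{loewner} states that a $C^1$ function on $(0,\infty)$ is operator monotone if and only if its divided differences form a positive semidefinite kernel. That kernel then equals $\beta+\int_{[0,\infty)}\dd m(s)/[(x+s)(x'+s)]$, with $\beta\ge0$ and $m$ a positive measure. Convolution in $t$ with a smooth non-negative bump preserves the positivity of \eqref{gram}, so the smoothed $U$ is operator monotone in $x=\ee^{2t}$. Operator monotone functions are closed under local $L^1$ limits, so $U$ agrees almost everywhere with one of them. With $q=1/(1+s)$, and $q=0$ for the term $\beta$, we obtain
\begin{equation}
\langle\Xi(t'),\Xi(t)\rangle=\int_{[0,1]}k_q(t')k_q(t)\,\dd\mu(q),\qquad k_q(t)=\frac1{q\ee^t+(1-q)\ee^{-t}},
\end{equation}
for a finite positive measure $\mu$.

Thus $\Xi(t)$ is, for almost all $t$, the image of $k(t)\in L^2(\mu)$ under a fixed isometry. The function $k$ is analytic for $|\im t|<\pi/2$. Moreover $k_q(0)=1$, and $|k_q(t)|\le\sqrt2\,\ee^{|\re t|}$ for $|\im t|\le\pi/4$. So $\Xi$ continues analytically, and so does $\Phi_j(t)=\cosh(y_j+t)\,\Xi_j(t)$. By Fubini's theorem, for almost every $V$ the continuation takes the value $\Phi_j(V)$ at $t=0$. If $\max_j|y_j|\le y_*$, we have
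\begin{equation}
\|\Phi_j(t)\|\le\sqrt2\,\ee^{y_*+2|\re t|}\,\|\Phi(V)\|,\qquad|\im t|\le\pi/4 .
\label{growth}
\end{equation}

Equation \eqref{schr} persists under continuation. On the lines $\im t=\pm\pi/4$ every $V_j(t)$ has modulus $1$. There \eqref{schr} bounds $\|\Phi_j\|$ by $b$ times the largest $\|\Phi_k\|$ within distance $1$ of $j$. After $a$ iterations, $\|\Phi_n(t)\|\le b^a\max_{j\in\Gamma}\|\Phi_j(t)\|$ on both lines. The maximum principle for $\ee^{-t^2}\Phi_n(t)$ in the strip between them, together with \eqref{growth}, gives
\begin{equation}
\|\Phi_n(V)\|\le8\,\ee^{y_*}b^a\,\|\Phi(V)\| .
\label{good}
\end{equation}

(iv) \emph{Potentials close to $\pm1$.} Choose $\ee^{-2y_*}=b^a$, and let $\zeta$ be the indicator function of $\max_j|y_j|>y_*$. Then $\|\zeta\Omega\|^2\le2|\Gamma|b^a$. For $A=\zeta\mathcal T\zeta$ we have $\mathcal D(A)=\zeta P\zeta$ and $\|A-QAQ\|\le2\|A\Omega\|\le\pi\|\zeta\Omega\|$. Since $\Tr\varrho\mathcal D(QAQ)=0$, it follows that $\Tr\varrho\,\zeta P\zeta\le2\pi\|\zeta\Omega\|$. We use $P\le2\zeta P\zeta+2(1-\zeta)P(1-\zeta)$ and bound the second term by \eqref{good}:
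\begin{equation}
\omega(P)\le4\pi\big[2(2a+1)^db^a\big]^{1/2}+128\,b^a .
\end{equation}
For large $a$ this is less than $\varepsilon'$, in contradiction with \eqref{dual}. This proves \eqref{key}.
%=============================================

\textit{Insensitivity to boundary conditions.} -- We now prove \eqref{mixing} at a site $o$, and write $|j|$ for the distance from $o$. As $\eta\to0$, the quantity $\pi^{-1}\int_{-1}^1\im G_{oo}(E+\ii\eta)\,\dd V_o/2$ stays in $[0,1/2]$ and tends to $p_o$ almost surely. Here we used that $\sigma_o\ne\pm1$ almost surely, because $\sigma_o$ is a rational function of the potentials which tends to $E$ when they all become large.

Let $R$ be large and $B=B_{3R}(o)$, and fix the bonds inside $B$. It suffices to prove the following for all small $\eta>0$: the mean of $\im G_{oo}$ over the potentials in $B$ changes by at most $C\ee^{-cR}$ when the remaining variables are changed. Smaller radii are covered by increasing $C$.

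Put $\delta=(1-b^2)/8$, and take $a$ and $A_n$ from \eqref{key} with $\varepsilon=\delta^2$. With small constants $\kappa,\theta$ to be fixed below, let
\begin{equation}
\gamma=\ee^{-\kappa R},\qquad\eta\le\gamma,\qquad
\theta_j=\begin{cases}\theta\,\ee^{-\kappa(|j|-R)_+},&|j|\le2R,\\0,&|j|>2R.\end{cases}
\end{equation}

We first replace $V_j$ by $V_j-\ii\gamma$ on $B\setminus\{o\}$. The function $G_{oo}$ is bounded and analytic for $\im V_j\le0$, so this amounts to convolving each uniform density with a Cauchy density of width $\gamma$ \cite{lloyd}. Each density changes by at most $C\gamma^{1/2}$ in $L^1$. The average of $\im G_{oo}$ over $V_o$ is bounded, so its mean changes by at most $C|B|\gamma^{1/2}\le C\ee^{-cR}$.

Next we move the contour for each $V_j$ to the arc
\begin{equation}
w_j(v)=\frac{v-\ii\theta_j}{1-\ii\theta_jv},\qquad-1\le v\le1,
\end{equation}
which joins $-1$ to $1$ in the lower half-plane. Let $f$ denote $G_{oo}$, with the shift $-\ii\gamma$ included, as a function of the potentials in $B$. Its mean is $\langle\Omega,f(w)\prod_jw_j'\rangle$ in $\mathcal F_B$.

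The complex weights $w_j'$ can be absorbed in a similarity transformation. They have mean $1$. Hence the operator $J_j=1+|w_j'-1\rangle\langle1|$, acting on the variable $V_j$, is invertible and satisfies $J_j1=w_j'$ and $J_j^\dagger1=1$. Define
\begin{equation}
\mathcal U=\prod_jJ_j\prod_{|n|\le2R}\ee^{\theta_nA_n/\delta}.
\end{equation}
To order the second product, divide the sites into a bounded number of classes, such that the balls $B_a(n)$ within one class are disjoint, and multiply class by class. Since $A_n\Omega=0$, we have $\mathcal U\Omega=\prod_jw_j'$ and $\mathcal U^\dagger\Omega=\Omega$. The mean of $f$ is therefore $\langle\Omega,\mathcal U^{-1}f(w)\,\mathcal U\Omega\rangle=\langle\Omega,\psi_o\rangle$, where the family $\psi_j\in\mathcal F_B$, indexed by all sites, solves
\begin{equation}
(\hat H\psi)_j=\delta_{jo}\Omega,\qquad
\hat H=K+\hat V-\ii\eta-\ii\gamma\mathbf 1_{B\setminus\{o\}},\qquad
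\hat V_j=\mathcal U^{-1}w_j(V_j)\,\mathcal U .
\label{hat}
\end{equation}
Outside $B$, $\hat V_j$ is the fixed real number $V_j$.

Conjugation by one class enlarges the support of an operator by at most $2a$. Thus $\hat V_j$ involves only the $\theta_n$ within a fixed distance $a'\ge a$ of $j$. Let $\bar\theta_j$ be the maximum of $\theta_n$ over that distance, and take $R\ge a'$. From $w_j=v-\ii\theta_j(1-v^2)+\mathcal O(\theta_j^2)$ we get, in operator norm,
\begin{equation}
\hat V_j=V_j-\ii\theta_jM_j+\frac1\delta\sum_n\theta_n[V_j,A_n]+\mathcal O(\bar\theta_j^2),\qquad
M_j=1-v^2+2|v\rangle\langle v|-2|v^2\rangle\langle1|,
\label{expand}
\end{equation}
where $M_j$ acts on the variable $v=V_j$.

For any family $\varphi$,
\begin{equation}
\re\langle\varphi_j,M_j\varphi_j\rangle\ge(1-\delta)\|\varphi_j\|^2-\|V_j\varphi_j\|^2-\delta^{-1}\|\Pi_j\varphi_j\|^2 .
\label{onesite}
\end{equation}
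The last term is compensated by the commutators. Indeed \eqref{key} remains valid on $\mathcal F_B$. With $g=(K+V)\varphi$, it gives
\begin{equation}
\frac1\delta\sum_n\theta_n\Big[\sum_j\langle\varphi_j,\ii[V_j,A_n]\varphi_j\rangle-\|\Pi_n\varphi_n\|^2\Big]\ge-\sum_j\bar\theta_j\big(\delta\|\varphi_j\|^2+C\|g_j\|^2\big).
\label{comp}
\end{equation}
For the middle term of \eqref{onesite} we use $V\varphi=g-K\varphi$ and the Cauchy-Schwarz inequality:
\begin{equation}
\sum_j\theta_j\|V_j\varphi_j\|^2\le\sum_j\bar\theta_j\big[(b^2+\delta)\|\varphi_j\|^2+C\|g_j\|^2\big].
\label{hop}
\end{equation}
Finally, $\|g_j\|\le\|(\hat H\varphi)_j\|+C(\theta+\gamma)\|\varphi_j\|$. Collecting \eqref{expand}--\eqref{hop}, we obtain
\begin{equation}
-\im\langle\varphi,\hat H\varphi\rangle+C\|\hat H\varphi\|^2\ge
\sum_j\Big[(1-\delta)\theta_j-(b^2+2\delta+C\theta+C\gamma)\,\bar\theta_j+\gamma\mathbf 1_{B\setminus\{o\}}(j)\Big]\|\varphi_j\|^2,
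\label{energy}
\end{equation}
with $C$ independent of $\theta$ and $\kappa$.

Fix $\kappa$ by $\ee^{\kappa a'}=1+\delta$. Take $\theta\le1/2$ small and $R$ large, so that $C\theta+C\gamma\le\delta$. The factor multiplying $\bar\theta_j$ is then at most $1-5\delta$. For $|j|\le2R$ we have $\bar\theta_j\le(1+\delta)\theta_j$, and the square bracket is at least $3\delta\theta_j$. For $2R<|j|\le3R$ we have $\bar\theta_j\le\gamma$, and the bracket is non-negative. Beyond $3R$ it vanishes.

Let $\|\cdot\|_R$ be the norm restricted to $|j|\le R$. If $\hat H\varphi$ is supported in $|j|\le R$, Eq.~\eqref{energy} gives $3\delta\theta\|\varphi\|_R^2\le\|\varphi\|_R\|\hat H\varphi\|+C\|\hat H\varphi\|^2$, that is
\begin{equation}
\|\varphi\|_R\le C\|\hat H\varphi\| .
\label{apriori}
\end{equation}
This bound is uniform in $\eta$ and in the variables outside $B$.

We conclude with the Combes-Thomas argument \cite{combes}. Apply \eqref{apriori} to $\varphi_j=\ee^{\nu\min(|j|,R)}\psi_j$, with $\psi$ from \eqref{hat}. The weight is constant for $|j|\ge R$, so $\hat H\varphi$ has the required support, and $\|\hat H\varphi\|\le1+(\ee^\nu-1)\|\varphi\|_R$. For a small fixed $\nu>0$ this yields $\|\varphi\|_R\le C$. Hence $\psi$ has norm at most $C\ee^{-\nu R}$ on the layers $|j|=R-1,R$.

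Let $\psi'$ be the solution for another choice of the variables outside $B$. The two operators $\hat H$ have the same rows for $|j|\le R$. Take for $\varphi$ the restriction of $\psi-\psi'$ to $|j|\le R-1$. Then $\hat H\varphi$ is supported on the two layers and has norm at most $C\ee^{-\nu R}$. By \eqref{apriori}, $|\langle\Omega,\psi_o-\psi_o'\rangle|\le C\ee^{-\nu R}$. This proves \eqref{mixing} and completes the proof of \eqref{main}.
%=============================================

\textit{Conclusion.} -- For the Anderson model with box disorder and $|E|<W/2-2d$, the mean eigenfunction entropy at a single energy is fixed by the two-level correlations up to a bounded term. The proof assumes neither localization nor delocalization, and uses no scaling hypothesis. It therefore applies at the band-center transitions where \eqref{conj} has been tested, and it explains why $D_1$ is the dimension that appears: $\ln|\Psi_j|^2$ is a difference of two log-determinants.

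We have not proved that $D_1$ or $\chi$ exists separately, nor that a transition occurs at the numerical values of $W_c$. If $\chi$ is defined only by the iterated limit $N\to\infty$, $L\to\infty$, it coincides with $\lim\chi_N$ provided the plateau extends through the mesoscopic range. Without that property, \eqref{variance} still identifies $1-\chi$ as the entropy gained per unit of $\ln L$ in this limit. Energies outside \eqref{range} and the long-range ensembles of \cite{bg} are not treated here.

\end{document}
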